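# A short proof of the classification of co-Frobenius path subcoalgebras and their Hopf structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dăscălescu, Iovanov and Năstăsescu classified the left co-Frobenius subcoalgebras of path coalgebras that are spanned by paths, and the Hopf algebra structures on them. We prove both theorems directly from the definitions and the $q$-binomial formula. The first follows from evaluating a module map $C\to C^*$ twice. The central step of the second is to take the lowest-degree term of a single identity $\xi^N=0$ in $C^*$.

## 1. Statements and earlier work

Let $K$ be a field and $\Gamma$ a quiver of any cardinality. Paths are composed from left to right, vertices are paths of length $0$, and $|p|$ is the length of $p$. A *path subcoalgebra* $C$ is the span of a set $B$ of paths closed under taking subpaths, with
$$\Delta p=\sum_{p=p'p''}p'\otimes p'',\qquad \varepsilon(p)=\delta_{|p|,0}.$$
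We delete from $\Gamma$ the vertices and arrows not in $B$, and write $G$ for the set of vertices.

The convolution algebra $C^*$ acts on $C$ by $f\rightharpoonup c=\sum c_1f(c_2)$. The coalgebra $C$ is *left co-Frobenius* if this module embeds in $C^*$, and *left quasi-co-Frobenius* if it embeds in a free module.

The *standard* path subcoalgebras are the following.

- $K$ is the span of one vertex.
- $K[\mathbb A_\infty,r]$ and $K[\mathbb A_{0,\infty},r]$ have vertex sets $\mathbb Z$ and $\mathbb Z_{\ge0}$ respectively, with arrows $i\to i+1$. Here $r$ is a strictly increasing self-map of the vertex set with $r(i)>i$. The basis consists of the paths from $i$ to $j$ with $i\le j\le r(i)$.
- $K[\mathbb C_n,s]$, for $n,s\ge1$, is the span of the paths of length at most $s$ in an oriented $n$-cycle.

Write $T(n,s)=K[\mathbb C_n,s]$, and write $T(\infty,s)$ for $K[\mathbb A_\infty,r]$ with $r(i)=i+s$.

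Call $d\in B$ *full* if every path in $B$ with the same start as $d$ is a prefix of $d$, and every path in $B$ with the same end as $d$ is a suffix of $d$.

**Theorem A** ([DIN, Proposition 3.3(I) and Theorem 4.6]). *For a path subcoalgebra $C$ over any field, the following are equivalent.*

- (a) *$C$ is left co-Frobenius.*
- (b) *$C$ is left quasi-co-Frobenius.*
- (c) *Every vertex is the start of a full path.*
- (d) *The direct summands of $C$ given by the connected components of $\Gamma$ are all standard.*

A *datum* $(G,g,\chi,\alpha)$ consists of a group $G$, a central element $g$, a character $\chi:G\to K^\times$ and a scalar $\alpha$. We require that $\chi(g)$ has finite order $N\ge2$, and that $\alpha=0$ unless $\chi^N=1$. The Hopf algebra $H(G,g,\chi,\alpha)$, constructed in Section 4.1, is generated by the group Hopf algebra $KG$ and an element $x$, with
$$xh=\chi(h)hx\quad(h\in G),\qquad x^N=\alpha(g^N-1),\qquad \Delta x=1\otimes x+x\otimes g .$$

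**Theorem B** (cf. [DIN, Theorem 6.4]). *Let $\operatorname{char}K=0$, and let $C\neq0$ be a left co-Frobenius path subcoalgebra. Then $C$ admits a Hopf algebra structure if and only if one of the following holds.*

- (i) *$C$ is a direct sum of copies of $K$.*
- (ii) *$C$ is a direct sum of copies of a single $T(n,s)$, indexed by a set $P$, where $K$ contains a primitive $(s+1)$th root of unity and either $n=\infty$ or $s+1$ divides $n$.*

*In case (i), every Hopf structure on $C$ is a group algebra. In case (ii), every Hopf structure is isomorphic to some $H(G,g,\chi,\alpha)$ in which $g$ has order $n$, $\chi(g)$ has order $s+1$, and $G/\langle g\rangle$ is in bijection with $P$.*

In [DIN] the field is assumed to contain primitive roots of unity of all orders. Under that assumption Theorem B is their statement.

### Earlier proofs

The proof of Theorem A in [DIN] uses a description of all balanced bilinear forms on $C$, injective envelopes, a duality lemma for cyclic comodules, and Iovanov's characterization of quasi-co-Frobenius coalgebras. Their proof of Theorem B uses the lifting method. It passes to the associated graded Hopf algebra and then to a braided Hopf algebra of Yetter–Drinfeld modules. It identifies the latter by [AS, Theorem 3.2] and lifts back by [CDMM, Proposition 3.1].

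The most elementary earlier treatment I know is that of Chen, Huang, Ye and Zhang [CHYZ], which covers the finite-dimensional case. It uses the structure theory of Frobenius algebras, and reduces to one cycle by Montgomery's decomposition theorem. It then computes the leading term of the product of any two paths, by an induction using the $q$-Vandermonde identity, and applies a vanishing criterion for Gaussian coefficients.

Wang, Zhang and Zhuang [WZZ] classify the larger class of pointed Hopf algebras of rank one over algebraically closed fields of characteristic $0$. Their proof rests on computations of coalgebra cohomology.

Haim and Torrecillas [HT] studied quasi-co-Frobenius path subcoalgebras before [DIN]. The prefix half of our implication (b)⇒(c) is the argument of their Lemma 4.5.

### What is new

Apart from the weaker hypothesis on the field, the contribution is the proof. There are three simplifications.

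1. A second evaluation of the module map used in [HT] gives the suffix half of (c). This replaces all the comodule theory in Theorem A.
2. The equality $\operatorname{ord}\chi(g)=s+1$ is read off from one nilpotent functional. For this we need only the products of vertices with vertices and arrows. This replaces the lifting method in [DIN] and the product formula in [CHYZ].
3. One triangularity lemma shows both that all components of $C$ are alike and that the elements $hx^i$ form a basis. Loops, cycles and lines are treated together, with no reduction to one component and no dimension count.

Several parts are borrowed. The embedding in (c)⇒(a) appears in [HT] and, as a bilinear form, in [DIN]. Lemma 1 is standard. The construction in Section 4.1 is that of [BDG] and [DIN]. The derivations of the centrality of $g$ and of the relations follow [CHYZ] and [DIN], and the arithmetic that ends Step 2 below parallels [CHYZ]. The idea of Step 2 is a $q$-analogue of the classical proof that group schemes in characteristic $0$ are reduced [O].

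## 2. Proof of Theorem A

For $p\in B$, let $p^*\in C^*$ take the coefficient of $p$. For $p,c\in B$ and $f\in C^*$, the definition of $\Delta$ gives
$$(p^*f)(c)=\begin{cases}f(c')&\text{if }c=pc',\\0&\text{if $p$ is not a prefix of $c$,}\end{cases}\qquad 
p^*\rightharpoonup c=\begin{cases}c'&\text{if }c=c'p,\\0&\text{if $p$ is not a suffix of $c$.}\end{cases}\tag{1}$$
In particular, $p^*c^*=(pc)^*$ if $pc$ is a path in $B$, and $p^*c^*=0$ otherwise.

**(a)⇒(b)** is trivial.

**(b)⇒(c).** Let $v$ be a vertex. Some coordinate of the embedding is a module map $\phi:C\to C^*$ with $\phi(v)\ne0$. Choose $d\in B$ with $\lambda:=\phi(v)(d)\neq0$, and let $w$ be the end of $d$.

If $p\in B$ starts at $v$, then $v=p^*\rightharpoonup p$, so
$$(p^*\phi(p))(d)=\lambda\ne0 .$$
By (1), $p$ is a prefix of $d$. Taking $p=v$ shows that $d$ starts at $v$. Taking $p=d$ then gives $\phi(d)(w)=\lambda$.

If $p\in B$ ends at $w$, then
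$$\phi(p^*\rightharpoonup d)(p)=(p^*\phi(d))(p)=\phi(d)(w)=\lambda\neq0 .$$
So $p^*\rightharpoonup d\ne0$, and $p$ is a suffix of $d$. Hence $d$ is full.

**(c)⇒(a).** A full path is determined by its start, and also by its end. For $p\in B$, define $\bar p$ by requiring $p\bar p$ to be full. The end of $\bar p$ determines $p\bar p$, so $p\mapsto\bar p$ is injective. Hence the linear map $\phi:C\to C^*$ with $\phi(p)=\bar p^{\,*}$ is injective.

By fullness, $b\bar p\in B$ if and only if $b$ is a suffix of $p$. So for every $f\in C^*$,
$$f\phi(p)=\sum_{b:\ b\bar p\in B}f(b)\,(b\bar p)^*=\sum_{p=p'b}f(b)\,\phi(p')=\phi(f\rightharpoonup p).$$

**(c)⇒(d).** Let $d_v$ be the full path starting at $v$, and put $m(v)=|d_v|$. At most one arrow leaves $v$, since any such arrow is a prefix of $d_v$.

Let $a:u\to v$ be an arrow, and write $d_u=ap$. Then $p$ is a prefix of $d_v$. It is a proper prefix, because $ad_v\notin B$ by fullness. Therefore
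$$1\le m(u)\le m(v),$$
and in particular an arrow leaves $v$.

Suppose also that $a':u'\to v$ is an arrow, with $d_{u'}=a'p'$ and, say, $|p|\le|p'|$. Both $p$ and $p'$ are prefixes of $d_v$, so $a'p$ is a prefix of $d_{u'}$ and lies in $B$. It has the same end and length as the full path $ap$, so $a'=a$. Thus at most one arrow enters $v$.

It follows that each component of $\Gamma$ is a point, an oriented cycle, the line $\mathbb A_\infty$ or the ray $\mathbb A_{0,\infty}$. On a cycle, $m$ is constant because it does not decrease along arrows. On a line or ray, $r(i)=i+m(i)$ is strictly increasing and exceeds $i$. This gives (d).

**(d)⇒(c).** In a standard coalgebra, the basis paths starting at $v$ are the prefixes of a longest one, $d_v$. The length $|d_v|$ does not decrease along arrows, so no path $ad_v$, with $a$ an arrow, lies in $B$. Since at most one arrow enters each vertex, every path in $B$ with the same end as $d_v$ is therefore a suffix of $d_v$. ∎

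Reversing all arrows shows that $C$ is right co-Frobenius if and only if every vertex is the end of a full path. For a standard line or ray this says that $r$ is onto, which excludes the ray and forces $r(i)=i+s$ on the line. So the two-sided co-Frobenius path subcoalgebras are the direct sums of coalgebras $K$ and $T(n,s)$ with $1\le n\le\infty$. This is [DIN, Corollary 4.7].

## 3. Two lemmas on paths

For vertices $u,v$, call $c\in C$ *$(u,v)$-primitive* if $\Delta c=u\otimes c+c\otimes v$.

**Lemma 1.** *The grouplike elements of $C$ are the vertices. The space of $(u,v)$-primitive elements is spanned by $u-v$ and the arrows $u\to v$.*

*Proof.* If paths $p,p'$ occur in a grouplike element $c$, then $p\otimes p'$ occurs in $\Delta c$, so $pp'$ is a path occurring in $c$. Taking $p=p'$ of maximal length shows that only vertices occur. Distinct vertices are not composable and $\varepsilon(c)=1$, so $c$ is a vertex.

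If $c$ is $(u,v)$-primitive, the coefficient of $pp'\in B$ in $c$ is
$$p^*(u)\,p'^*(c)+p^*(c)\,p'^*(v).$$
This vanishes when $|p|,|p'|>0$, so only vertices and arrows occur in $c$. Taking $p$ or $p'$ to be a vertex shows that only $u$, $v$ and arrows $u\to v$ can occur. Finally $\varepsilon(c)=0$, so the vertex part is a multiple of $u-v$. The converse is immediate. ∎

**Lemma 2.** *Suppose at most one arrow leaves each vertex. Let $c_{ij}\in C$, for $0\le i\le j\le l$, satisfy*
$$\Delta c_{ij}=\sum_{k=i}^jc_{ik}\otimes c_{kj},\qquad c_{ii}=v_i\in G,\qquad c_{i-1,i}\notin KG .$$
*Then $B$ contains a path with successive vertices $v_0,\dots,v_l$, and $c_{0l}$ is a nonzero multiple of this path plus a combination of shorter paths.*

*Proof.* The case $l=0$ is trivial. By Lemma 1, $c_{i-1,i}\equiv\lambda_ia_i \pmod{KG}$, where $\lambda_i\ne0$ and $a_i$ is an arrow $v_{i-1}\to v_i$. For any arrows $b_1,\dots,b_t$,
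$$(b_1^*\cdots b_t^*)(c_{0l})=\sum_{0=k_0\le\dots\le k_t=l}\ \prod_{j=1}^t b_j^*(c_{k_{j-1},k_j}).$$
Each $b_j^*$ kills the vertices, so only strictly increasing sequences contribute. The sum is thus $0$ for $t>l$. For $t=l$ it equals $\prod_j\lambda_jb_j^*(a_j)$, which is nonzero exactly when $b_j=a_j$ for all $j$. Now apply (1). ∎

**Corollary 3.** *Let $C,C'$ be path subcoalgebras in which at most one arrow leaves each vertex. A coalgebra isomorphism $\theta:C\to C'$ induces an isomorphism of their quivers that agrees with $\theta$ on vertices and carries $B$ onto $B'$.*

*Proof.* By Lemma 1, $\theta$ is a bijection on vertices. Apply Lemma 2 to the images of the subpaths of a path in $B$ with vertices $v_0,\dots,v_l$. This gives a path in $B'$ with vertices $\theta v_0,\dots,\theta v_l$. The same holds for $\theta^{-1}$, and in both quivers a path is determined by its sequence of vertices. ∎

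In particular, in Theorem B(ii) the parameters $n$, $s$ and the cardinality of $P$ depend only on the coalgebra $C$.

## 4. Proof of Theorem B

Put $(l)_q=1+q+\dots+q^{l-1}$ and $(l)_q!=(1)_q\cdots(l)_q$. The $q$-binomial formula [K, §IV.2] says that if $VU=qUV$ in an algebra, with $q\in K^\times$, then
$$(U+V)^l=\sum_{i=0}^l\binom li_qU^iV^{l-i}.\tag{2}$$
The coefficients satisfy $\binom l1_q=(l)_q$ and $(i)_q!\,(l-i)_q!\binom li_q=(l)_q!$. Consequently,
$$(U+V)^e=U^e+V^e\quad\text{if $q$ has finite order $e\geq 1$.}\tag{3}$$

Suppose that, in some bialgebra, $g$ and $h$ are grouplike, $\Delta x=1\otimes x+x\otimes g$, and $xg=qgx$ with $q$ of order $N\ge2$. Put $y_{h,l}=hx^l/(l)_q!$ for $0\le l<N$. Taking $U=x\otimes g$ and $V=1\otimes x$ in (2) and (3) gives
$$\Delta y_{h,l}=\sum_{i=0}^ly_{h,i}\otimes y_{hg^i,\,l-i},\qquad \Delta(x^N)=1\otimes x^N+x^N\otimes g^N.\tag{4}$$

### 4.1. Existence

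Given a datum, let $A=\bigoplus_{i\ge0}KG\,x^i$ be the skew polynomial ring with $xh=\chi(h)hx$. Extend the Hopf structure of $KG$ by
$$\Delta x=1\otimes x+x\otimes g,\qquad\varepsilon(x)=0,\qquad S(x)=-xg^{-1}.$$
These formulas respect the relations because $g$ is central, and the Hopf axioms hold on generators. So $A$ is a Hopf algebra.

The element $z=x^N-\alpha(g^N-1)$ satisfies $zx=xz$ and $zh=\chi(h)^Nhz$, so $Az=zA$. By (4), $\Delta z=1\otimes z+z\otimes g^N$, whence $\varepsilon(z)=0$ and $S(z)=-zg^{-N}$. Thus $H(G,g,\chi,\alpha)=A/Az$ is a Hopf algebra.

Since $z$ is monic of degree $N$ in $x$, the $y_{h,l}$ form a basis of this quotient. By (4), they comultiply exactly as the paths of length less than $N$ in the quiver with arrows $h\to hg$. As a coalgebra, $H(G,g,\chi,\alpha)$ is therefore a direct sum of copies of $T(\operatorname{ord}g,N-1)$, indexed by $G/\langle g\rangle$.

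Every nonempty set carries a group structure, which settles existence in case (i). In case (ii), give $P$ a group structure and take $G=\langle g\rangle\times P$ with $g$ of order $n$. Let $\chi$ be trivial on $P$ and send $g$ to a primitive $(s+1)$th root of unity, and let $\alpha=0$.

### 4.2. Classification

Let $C$ be a left co-Frobenius path subcoalgebra with a Hopf structure. In this section, juxtaposition of elements of $C$ means their product in the Hopf algebra. By Theorem A, at most one arrow leaves each vertex $v$, and the basis paths from $v$ have a maximal length $m(v)$.

**Step 1: the quiver.** By Lemma 1, $G$ is the group of grouplike elements. Left and right multiplication by $h\in G$ are coalgebra automorphisms, so by Corollary 3 the function $m$ is a constant $s$. If $s=0$, then $C$ is the group algebra $KG$.

Assume $s\ge1$ and put $N=s+1$. Let $a:1\to g$ be the arrow leaving $1$. For $h\in G$, the elements $ha$ and $ah$ lie outside $KG$, and are $(h,hg)$-primitive and $(h,gh)$-primitive respectively. Only one arrow leaves $h$. By Lemma 1, it ends at $hg=gh$, and both $ha$ and $ah$ are nonzero multiples of it modulo $KG$.

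Thus $g$ is central, and $C$ is a direct sum of copies of $T(n,s)$ indexed by $G/\langle g\rangle$, where $n=\operatorname{ord}g$. Moreover, the congruence
$$h^{-1}ah\equiv\chi(h)\,a\pmod{KG}\tag{5}$$
defines a character $\chi$ of $G$. Put $q=\chi(g)$.

**Step 2: $q$ has order exactly $N$.** Say that a functional on $C$ has *degree $i$* if it vanishes on all paths of length other than $i$. Define bidegree and total degree on $(C\otimes C)^*$ in the same way. Every functional is the formal sum of its homogeneous components. Degrees add under convolution, because $\Delta$ preserves total length.

Let $\xi\in C^*$ be the functional of degree $1$ with $\xi(ha)=1$ for all $h\in G$. It is nonzero on every arrow, so $\xi^i$ is nonzero on exactly the basis paths of length $i$. Hence
$$\xi^N=0,\qquad \xi^i\ne0\quad(i<N).$$
Extend $\chi$ to a functional of degree $0$, which is invertible in $C^*$. Evaluating on the arrow $h\to hg$ gives $\xi\chi=q\chi\xi$. So the elements
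$$U=\xi\otimes\chi,\qquad V=\varepsilon\otimes\xi$$
of $(C\otimes C)^*$ satisfy $VU=qUV$. The monomial $U^iV^{N-i}=\xi^i\otimes\chi^i\xi^{N-i}$ has bidegree $(i,N-i)$, and it is nonzero for $0<i<N$.

Let $\mu:C\otimes C\to C$ be the multiplication. The part of $C\otimes C$ of total length at most $1$ is spanned by the tensors
$$h\otimes h',\qquad ha\otimes h',\qquad h\otimes h'a\qquad(h,h'\in G).$$
By (5), $\xi\circ\mu$ takes the values $0$, $\chi(h')$ and $1$ on these. So does $U+V$. Hence
$$\xi\circ\mu=U+V+(\text{terms of total degree}\ge2).$$
Since $\mu$ is a coalgebra map, $(\xi\circ\mu)^N=\xi^N\circ\mu=0$. The component of total degree $N$ of this equation is
$$(U+V)^N=0.\tag{6}$$

By (2), the component of (6) of bidegree $(1,N-1)$ gives $(N)_q=0$, so $q^N=1$. Let $e$ be the order of $q$, and write $N=ek$. By (3), equation (6) reads $(U^e+V^e)^k=0$, where $U^e$ and $V^e$ commute. Its component of bidegree $(e,N-e)$ is
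$$k\,U^eV^{N-e}=0 .$$
As $k\ne0$ in $K$, this forces $e=N$.

So $K$ contains a primitive $N$th root of unity, and $g\ne1$. If $n$ is finite, then $q^n=\chi(g^n)=1$, so $N$ divides $n$. Hence $C$ is as in (ii).

**Step 3: the relations.** Since $g$ is central, the maps $c\mapsto h^{-1}ch$ preserve the plane $Ka\oplus K(1-g)$ of $(1,g)$-primitive elements, and they fix $1-g$. For $h=g$ the eigenvalues are $1$ and $q\neq1$. Let $x\in a+K(1-g)$ be an eigenvector for $q$. Again because $g$ is central, the eigenline $Kx$ is stable under all of $G$. By (5),
$$xh=\chi(h)hx\qquad(h\in G).$$

By (4), $x^N$ is $(1,g^N)$-primitive. We have $g^N\ne g$, since $\chi(g^N)=1\ne\chi(g)$, so there is no arrow $1\to g^N$. Lemma 1 gives
$$x^N=\alpha(g^N-1)$$
for some $\alpha\in K$. If $x^N=0$, take $\alpha=0$. Otherwise, conjugating this relation by $h$ gives $\chi(h)^N=1$ for all $h\in G$. Thus $(G,g,\chi,\alpha)$ is a datum, and we obtain a Hopf algebra map $H(G,g,\chi,\alpha)\to C$.

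**Step 4: this map is bijective.** Fix $h\in G$ and $0\le l<N$. By (4), Lemma 2 applies to the elements $c_{ij}=y_{hg^i,\,j-i}$ of $C$; note that $c_{i-1,i}=hg^{i-1}x\notin KG$. So $y_{h,l}$ is a nonzero multiple of the path of length $l$ starting at $h$, plus shorter paths. These leading paths run through $B$ exactly once. By induction on length, the $y_{h,l}$ form a basis of $C$. The map therefore takes a basis to a basis. ∎

## 5. Remarks

**The characteristic.** Characteristic $0$ was used only in Step 2, to know that a divisor $k$ of $s+1$ is nonzero in $K$. So Section 4.2 is valid over any field in which $s+1\ne0$. This condition cannot be dropped. In characteristic $p$, the Hopf algebra $K[t]/(t^p)$ with $t$ primitive has underlying coalgebra $T(1,p-1)$, with path basis $t^i/i!$.

**Incidence coalgebras.** The proof of (a)⇔(b)⇔(c) applies word for word to a subcoalgebra of an incidence coalgebra with its basis of segments, using the concatenation $e_{x,z}e_{z,y}=e_{x,y}$. This recovers the corresponding equivalences in [DIN, Proposition 3.3(II)].

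**Comparison with [HT].** Theorem 4.10 of the arXiv version of [HT] gives two conditions for the left quasi-co-Frobenius property. Exactly one arrow must leave each non-isolated vertex, and finitely many basis paths must start at each vertex. These conditions are necessary, but they are not sufficient as stated there. The span of all vertices, all arrows and one path of length $2$ in $\mathbb A_\infty$ satisfies both, yet no full path starts at the middle vertex of that path.

## References

Numbered results in [DIN] and [HT] refer to the arXiv versions.

[AS] N. Andruskiewitsch and H.-J. Schneider, *Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$*, J. Algebra 209 (1998), 658–691.

[BDG] M. Beattie, S. Dăscălescu and L. Grünenfelder, *Constructing pointed Hopf algebras by Ore extensions*, J. Algebra 225 (2000), 743–770.

[CDMM] C. Călinescu, S. Dăscălescu, A. Masuoka and C. Menini, *Quantum lines over non-cocommutative cosemisimple Hopf algebras*, J. Algebra 273 (2004), 753–779.

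[CHYZ] X.-W. Chen, H.-L. Huang, Y. Ye and P. Zhang, *Monomial Hopf algebras*, J. Algebra 275 (2004), 212–232; arXiv:math/0308023.

[DIN] S. Dăscălescu, M. C. Iovanov and C. Năstăsescu, *Path subcoalgebras, finiteness properties and quantum groups*, J. Noncommut. Geom. 7 (2013); arXiv:1012.4335.

[HT] M. Haim and B. Torrecillas, *Generator coalgebras are not necessarily quasi-coFrobenius*, arXiv:0809.4410.

[K] C. Kassel, *Quantum Groups*, Graduate Texts in Mathematics 155, Springer, 1995.

[O] F. Oort, *Algebraic group schemes in characteristic zero are reduced*, Invent. Math. 2 (1966), 79–80.

[WZZ] D.-G. Wang, J. J. Zhang and G. Zhuang, *Primitive cohomology of Hopf algebras*, arXiv:1411.4672.
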